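# Digitized Cyclic Annealing Is an Approximation Scheme for Virtual Backbones

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wireless multi-hop network saves routing work when a small connected group of nodes forwards all traffic and every other node has a neighbor in that group. Such a *virtual backbone* is a connected dominating set (CDS) of a unit-disk graph. Grandadam and Koch-Janusz recently built backbones by sampling independent sets with a quantum heuristic, Digitized Cyclic Annealing (DCA), and connecting them. We show that this construction can return twice the optimum even with an ideal sampler. We then prove that DCA, with a different encoding and suitable angles, comes within a factor $1+\varepsilon$ of the optimum in expectation on every connected unit-disk graph. The protocol takes one shot per cycle and needs no training, selection of samples or gap assumption. For maximum degree $D$, it uses one data qubit per node, a fixed number of layers and $D^{O(1/\varepsilon^2)}$ cycles. Neither the cycle count nor the tolerated noise rate depends on the network size. With more qubits and cycles, the same accuracy is reached by the original quadratic Hamiltonian on an auxiliary graph, using either four layers or the original linear ramp.

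**Index Terms:** virtual backbone, connected dominating set, digitized annealing, approximation scheme

## I. Introduction

Let $G=(V,E)$ be a connected unit-disk graph: its $N\ge2$ nodes are points in the plane, adjacent when at distance at most one. A set $S\subseteq V$ *dominates* its members and their neighbors. It is a CDS if it dominates $V$ and $G[S]$ is connected. We write $\mathrm{OPT}$ for the minimum size of a CDS.

The method of [1] first seeks a maximal independent set (MIS) by sampling low-energy states of
$$H_P(x)=-\sum_i x_i+U\sum_{(i,j)\in E}x_ix_j,\qquad x_i\in\{0,1\}. \tag{1}$$
It then adds connecting nodes. The sampler, DCA, is a gate-based form of cyclic quantum annealing [2]. On a 73-node instance it gave backbones comparable to the greedy one, which has 49 nodes, and missed the optimum of 37. No guarantee was proved, and the use of an MIS limits what could be proved.

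**Proposition 1.** *There are arbitrarily large unit-disk graphs of maximum degree four in which every CDS containing an MIS has at least $2\,\mathrm{OPT}$ nodes.*

*Proof.* For even $k$ and $1\le j\le k$, take the points $(j,0)$ and $(j,\pm y_j)$, with $y_j$ alternating between $0.9$ and $0.6$. They form a path with two leaves at each node. The path is a CDS and lies in every CDS, so $\mathrm{OPT}=k$. An MIS omits at least $k/2$ path nodes and contains both leaves of each. ∎

The guarantees we know of for quantum backbone heuristics are constant factors inherited from classical graph bounds [3]. Warm-start QAOA [4], of which a DCA cycle is an instance, converges when its depth tends to infinity on a fixed problem [5]. Started from a single good string with the usual mixer, QAOA tends to stall [6]. Iterated warm starts have experimental support [7], fast annealing cycles have a semiclassical analysis [8], and quantum-enhanced Monte Carlo uses a classical acceptance step [9], [10]. To our knowledge, the following is the first approximation scheme for backbones based on quantum annealing or QAOA.

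**Theorem 1.** *Let $0<\varepsilon\le1$ and $D\ge2$. For each row of Table I there are DCA angles, a field ratio $\chi$, a cycle count $t_0$ and a noise rate $\eta_0>0$, depending only on $\varepsilon$ and $D$, with the following property. Run DCA for any connected unit-disk graph of maximum degree at most $D$, from any reference state, at noise rate at most $\eta_0$. For every $t\ge t_0$, the sample of cycle $t$ decodes in polynomial time to a CDS of expected size at most $(1+\varepsilon)\mathrm{OPT}$.*

**Table I.** Resources in Theorem 1.

| | Hamiltonian | Data qubits | Layers $p$ | $\chi,\ t_0,\ 1/\eta_0$ |
|---|---|---|---|---|
| (a) | Eq. (8) | $N$ | $344$ | $D^{O(1/\varepsilon^2)}$ |
| (b) | Eq. (1), $U=1$, on a graph of degree $\le3$ | $O(D^2N/\varepsilon^2)$ | $4$ | $e^{\mathrm{poly}(D/\varepsilon)}$ |
| (c) | as in (b) | as in (b) | linear ramp, $e^{\mathrm{poly}(D/\varepsilon)}$ | $e^{\mathrm{poly}(D/\varepsilon)}$ |

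A cycle in (a) has gate depth $\mathrm{poly}(D/\varepsilon)$ and uses that many work qubits per node. Thus (a) is a polynomial-time approximation scheme on all unit-disk graphs, including dense ones. Rows (b) and (c) need no work qubits. Node coordinates are used only in the analysis.

Classical approximation schemes exist for this problem [11], [12] and for its weighted version [13]. Theorem 1 brings DCA to their accuracy, but we claim no speedup over them.

## II. Cyclic Annealing and Balanced Schedules

We first describe one cycle, and then choose its angles so that it obeys detailed balance to leading order.

Let $H$ be an integer-valued cost function on $n$ bits. Write $x^i$ for $x$ with bit $i$ flipped, put $\omega_i(x)=H(x^i)-H(x)$, and assume $|\omega_i|\le W$. For a reference $x$ with spins $\epsilon_i=\langle x|\sigma_i^z|x\rangle$, the mixer of [1] is
$$H_M=-\sum_i(\sin\theta\,\sigma_i^x+\epsilon_i\cos\theta\,\sigma_i^z),\qquad \cot\theta=\chi.$$
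A cycle prepares the ground state of $H_M$, applies $e^{-i\beta_kH_M}e^{-i\gamma_kH}$ for $k=0,\dots,p-1$, and measures. We take one shot and always make it the next reference, even if its energy is higher.

A *location* is a preparation, a one- or two-qubit gate, an idle step or a measurement. At noise rate $\eta$, each location independently suffers an arbitrary channel on its own qubits with probability at most $\eta$. All qubits are prepared afresh in each cycle.

For $M\ge2$, call the cycle *$M$-local* if:

- $p\le M$, and each $\omega_i$ depends on at most $M$ bits;
- the backward light cone of each measured bit has at most $M$ locations and meets at most $M$ other such cones.

We work at strong bias and assume $\theta\le M^{-2}$ and $\eta\le\theta^3$. All implied constants are absolute.

Define $a(\omega)=a_p$ by
$$a_0=1,\qquad a_{k+1}=1+e^{-2i\beta_k}\big(e^{-i\gamma_k\omega}a_k-1\big), \tag{2}$$
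and set
$$r(\omega)=|a(\omega)|^2,\qquad c_i(x)=r(\omega_i(x)),\qquad \lambda=\theta^2/4.$$

**Lemma 1.** *Let $Y$ be the output of an $M$-local cycle with reference $x$, and let $Z=x\oplus Y$. Then:*

1. *$Z_i$ is independent of the family of bits whose cones miss that of $i$.*
2. *$|\Pr(Z_i=1)-\lambda c_i(x)|\le M^{O(1)}\theta^3$.*
3. *$\Pr(Z_i=Z_j=1)\le M^{O(1)}\theta^3$ for $i\ne j$.*

*Proof.* Item 1 holds because the input is a product state and faults are independent. Faults change the probabilities in items 2 and 3 by at most $2M\eta$, so we may ignore them.

Relabel the basis so that $x$ becomes $|0\cdots0\rangle$. Each qubit starts in $R_Y(\theta)|0\rangle$. Up to a phase, its $k$-th mixer is
$$R_Y(\theta)\,\mathrm{diag}(1,e^{-2i\beta_k})\,R_Y(-\theta).$$
Setting $\theta=0$ in all rotations outside the cones of $i$ and $j$ preserves the law of $(Z_i,Z_j)$. At most $2M$ rotations remain, so the second $\theta$-derivative of the final state has norm at most $M^2$. The state therefore equals its first-order expansion up to an error of norm $M^2\theta^2/2$.

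That expansion has no component with two flips, which gives item 3. Now measure the amplitude of the single flip $i$ in units of $\theta/2$ times the amplitude of no flip. A rotation $R_Y(\pm\theta)$ on qubit $i$ adds $\pm1$ to it. The diagonal gates multiply it by $e^{-i\gamma_k\omega_i(x)}$ and $e^{-2i\beta_k}$. This is recursion (2). Since $|a|\le2p+1$, squaring gives item 2. ∎

Call a schedule *balanced* at inverse temperature $b$ if
$$r(\omega)=e^{-b\omega}r(-\omega)>0\quad\text{for all integers }|\omega|\le W. \tag{3}$$
Shaping weak pulses to obtain detailed balance is an idea from thermal state preparation with bath qubits [14], [15]. Here the DCA angles achieve it without a bath.

**Lemma 2.**

*(a) For every $b>0$ and $W$, some schedule with $p=4W$ has $r(\omega)=\min(1,e^{-b\omega})$ for all integers $|\omega|\le W$.*

*(b) For $W=2$ and every $b\ge1$, some schedule with $p=4$ is balanced, with rates between $e^{-O(b)}$ and $O(1)$.*

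*(c) For $W=2$ and every large integer $m$, there is a $\Delta$ for which the linear ramp used in [1],*
$$\beta_k=(1-k/p)\Delta,\qquad \gamma_k=(k+1)\Delta/p,$$
*with $p=m^6$, is balanced with $e^b=\Theta(m^3)$. Its rates lie between $\Omega(m^{-5})$ and $O(m)$.*

*Proof.* Put $v_k=\prod_{j\ge k}e^{-2i\beta_j}$ and $\tau_k=\sum_{j\ge k}\gamma_j$, with $v_p=1$ and $\tau_p=0$. Solving (2) gives
$$a(\omega)=1+\sum_{k<p}v_k\big(e^{-i\tau_k\omega}-e^{-i\tau_{k+1}\omega}\big).$$
For $k<p$, the unit complex numbers $v_k$ and the reals $\tau_k$ can be chosen freely. Take $p=2J$, $\tau_{2j-2}=0$ and $\tau_{2j-1}=s_j$. Any $d_j$ with $|d_j|\le2$ can be written as $v_{2j-1}-v_{2j-2}$. Hence we can realize every function
$$a(\omega)=1+\sum_{j=1}^J d_j(e^{-is_j\omega}-1),\qquad |d_j|\le2. \tag{4}$$

(a) Expand $\min(1,e^{-b\omega/2})$ in its discrete Fourier series on $\{-W,\dots,W\}$. The coefficients have modulus at most one and sum to one. The series thus has the form (4) with $J=2W$.

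(b) Let $\varrho=e^{-b/2}$ and $\nu=1+3\varrho+\varrho^2$. In (4) take
$$s_1=-s_2=\pi/3,\qquad d_1=\overline{d_2}=\big(\varrho-i(1-\varrho^2)/\sqrt3\big)/\nu.$$
Substitution gives
$$a(-1)=\frac{2(1+\varrho)}{\nu},\quad a(1)=\varrho\,a(-1),\quad a(-2)=\frac2\nu,\quad a(2)=\varrho^2a(-2).$$

(c) Let $T=p\Delta\in[\pi m,\pi(m+\tfrac12)]$. Recursion (2) discretizes
$$A'(s)=-iT[s\omega A+2(1-s)(A-1)],\qquad A(0)=1.$$
Each layer is an isometry of the complex plane, and $|A|\le1+T$. The errors of $O(T^3/p^2)$ per layer therefore add up to $|a(\omega)-A(1)|=O(m^{-3})$.

With $\Phi(s)=2s+(\omega-2)s^2/2$, the solution satisfies
$$|A(1)|=\Big|1+2iT\int_0^1(1-s)e^{iT\Phi(s)}ds\Big|.$$
For $\omega=-1,-2$, the phase has one nondegenerate interior stationary point, so $|A(1)|=\Theta(\sqrt T)$. For $\omega=1,2$, integration by parts gives
$$|A(1)|=2\omega\Big|\int_0^1e^{iT\Phi}(\Phi')^{-2}ds\Big|.$$
For $\omega=2$ this is $|\sin T|/T$. For $\omega=1$, further integration by parts gives $2|e^{3iT/2}-\tfrac18|/T+O(T^{-2})=\Theta(1/T)$.

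Consider the continuous function of $T$
$$|a(2)|\,|a(-1)|^2-|a(-2)|\,|a(1)|^2.$$
Its second term is $\Theta(m^{-3/2})$ throughout. Its first is $O(m^{-2})$ at the left endpoint and $\Theta(1)$ at the right, so the function has a zero. There (3) holds with $e^b=r(-1)/r(1)=\Theta(m^3)$. The rate bounds follow from $r(2)=e^{-2b}r(-2)$ and $r(0)=1$. ∎

## III. Convergence of Digitized Cyclic Annealing

At fixed $\theta$, a cycle flips a positive fraction of the bits, with correlations, so (3) does not give detailed balance for the whole chain. Nor can we wait for global mixing, since our cycle count must not depend on $n$.

We instead use free energy as a Lyapunov function, following Holley [16]. A related use of unmixed chains for optimization appears in [17]. Let
$$F(X)=\mathbb E H(X)-\mathrm{Ent}(X)/b,$$
where $\mathrm{Ent}$ is Shannon entropy in nats.

Throughout this section the cycle is $M$-local and balanced, with $1\le b\le M$, $W\le M$ and $1/M\le r(\omega)\le M$. We write $O^*(\theta^3)$ for a quantity of modulus at most $M^{O(1)}\theta^3\ln(1/\theta)$.

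### A. The change of free energy in one cycle

The next bound has the form of the Donsker–Varadhan variational formula [18]. Its error per qubit is independent of $n$ and of the input distribution.

**Lemma 3.** *Let $X$ be any random reference and $Y$ the output. Let each $\varphi_i:\{0,1\}^n\to[-1,1]$ depend on $M^{O(1)}$ bits. Then*
$$b[F(Y)-F(X)]\le\lambda\sum_i\mathbb E\Big[c_i(X)\big(e^{\varphi_i(X)}-1-\varphi_i(X^i)\big)\Big]+nO^*(\theta^3). \tag{5}$$

*Proof.* Put $Z=X\oplus Y$. We estimate the energy change and the two terms of
$$\mathrm{Ent}(Y)-\mathrm{Ent}(X)=\mathrm{Ent}(Z|X)-\mathrm{Ent}(Z|Y).$$
By Lemma 1, bit $i$ flips together with one of $M^{O(1)}$ specified other bits with probability at most $M^{O(1)}\theta^3$. We use this repeatedly.

*Energy.* Making the flips in order gives $H(Y)-H(X)=\sum_iZ_i\,\omega_i(Y_{<i},X_{\ge i})$. Hence
$$\mathbb E[H(Y)-H(X)]=\lambda\sum_i\mathbb E[c_i(X)\omega_i(X)]+nO^*(\theta^3).$$

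*Forward entropy.* Condition on $X=x$. Put $\rho=\Pr(Z_i=1)$ and $\hat\rho=\Pr(Z_i=1\mid (Z_j)_{j\ne i})$. Let $Z_{\rm far}$ be the bits whose cones miss that of $i$. Let $Q$ be the event that none of the remaining bits $j\ne i$ flips. On $Q$, item 1 of Lemma 1 gives
$$\hat\rho\ge\Pr(Z_i=1,Q\mid Z_{\rm far})=\rho-\Pr(Z_i=1,Q^c\mid Z_{\rm far}).$$
Since $\mathbb E\hat\rho=\rho$,
$$\tfrac12\mathbb E|\hat\rho-\rho|=\mathbb E(\rho-\hat\rho)_+\le\Pr(Z_i=1,Q^c)+\rho\Pr(Q^c)\le M^{O(1)}\theta^3.$$
The binary entropy $h$ is concave and satisfies $|h(u)-h(v)|\le h(|u-v|)$. Therefore $\mathbb Eh(\hat\rho)=h(\lambda c_i(x))+O^*(\theta^3)$. By the chain rule, the entropy of $Z$ is at least the sum over $i$ of these conditional entropies. Using $h(u)=u(1-\ln u)+O(u^2)$ and averaging over $x$,
$$\mathrm{Ent}(Z|X)\ge\lambda\sum_i\mathbb E\big[c_i(X)\big(1-\ln(\lambda c_i(X))\big)\big]+nO^*(\theta^3).$$

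*Backward entropy.* Let $q_i(y)=\lambda c_i(y)e^{\varphi_i(y)}\le\frac12$. Subadditivity and Gibbs' inequality give
$$\mathrm{Ent}(Z|Y)\le\sum_i\mathbb E\big[-Z_i\ln q_i(Y)-(1-Z_i)\ln(1-q_i(Y))\big].$$
The function $q_i$ depends on $M^{O(1)}$ bits, and $|\ln q_i|=O(\ln(1/\theta))$. So the first term has mean $-\lambda\mathbb E[c_i(X)\ln q_i(X^i)]+O^*(\theta^3)$. The second is at most $q_i(Y)+q_i(Y)^2$. This has mean $\mathbb Eq_i(X)+O^*(\theta^3)$, because $q_i\le eM\lambda$ and its arguments change with probability at most $M^{O(1)}\theta^2$.

Combine the three estimates. By (3), $\ln[c_i(X^i)/c_i(X)]=b\,\omega_i(X)$. This cancels the energy term and leaves (5). ∎

### B. From relaxation in blocks to low energy

Fix an error budget $\mathcal E\ge n/M$ and a number $0\le\kappa<1$. Suppose the bits can be partitioned into blocks $B$ of at most $M$ bits with the following properties. The algorithm need not know the partition.

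- **(B1) Small boundary.** We have $H=\sum_BH_B(x_B)+H_\partial(x)$, with $|H_B|\le M$ and $0\le H_\partial\le\mathcal E$. Changing only $x_B$ changes $H_\partial$ by at most $o_B$, where $\sum_Bo_B\le\mathcal E$.
- **(B2) Small entropy.** The numbers $z_B=\ln\sum_{y}e^{-b\kappa H_B(y)}$ satisfy $\sum_Bz_B\le b\mathcal E$.
- **(B3) Small width.** Each block has an ordering such that exchanging any prefix between two configurations changes the sum of their energies by at most $w$, where $e^{bw}\le M$.

**Theorem 2.** *There is an absolute constant $C$ such that, under these assumptions and for $\theta\le M^{-C}$, the successive references $X_t$ satisfy*
$$(1-\kappa)^2\,\mathbb EH(X_t)\le\min H+6\mathcal E\qquad\text{for all }t\ge M^C/\theta^2.$$

*Proof.* **Step 1: excess energy is visible in the blocks.** Let $\pi_B^x\propto e^{-bH}$ be the Gibbs law on $B$ with the other bits fixed as in $x$. Write $\langle H_B\rangle$ for the mean of $H_B$ under this law, and put $g_B(x)=H_B(x_B)-\langle H_B\rangle$.

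By Gibbs' inequality, every law $\mu$ on a block satisfies
$$\mathrm{Ent}(\mu)\le b\kappa\,\mathbb E_\mu H_B+z_B. \tag{6}$$
Let $x^*$ minimize $H$. The law $\pi_B^x$ minimizes the conditional free energy. Comparing it with the point mass at $x_B^*$ and using (6), we get
$$(1-\kappa)\langle H_B\rangle\le H_B(x_B^*)+o_B+z_B/b.$$
Summing over blocks and using (B1) and (B2) gives, for every $x$,
$$\sum_Bg_B(x)\ge H(x)-E_0,\qquad E_0=\mathcal E+\frac{\min H+2\mathcal E}{1-\kappa}. \tag{7}$$

**Step 2: each block relaxes.** The generator
$$\mathcal L_Bf(x)=\sum_{i\in B}c_i(x)[f(x^i)-f(x)]$$
is reversible for $\pi=\pi_B^x$. We bound its gap by canonical paths, as in [19], [20].

For block states $y,y'$ and a position $j$, let $u=(y'_{<j},y_{\ge j})$ and $u'=(y_{<j},y'_{\ge j})$. The map $(y,y')\mapsto(u,u')$ is a bijection, and (B3) gives $\pi(y)\pi(y')\le M\pi(u)\pi(u')$. Change $y$ into $y'$ bit by bit and apply Cauchy–Schwarz:
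$$\mathrm{Var}_\pi f\le\frac{M^2}2\sum_{j,u}\pi(u)[f(u^j)-f(u)]^2\le M^3\langle f,-\mathcal L_Bf\rangle_\pi.$$
Since $g_B$ has mean zero, it follows that
$$\|e^{s\mathcal L_B}g_B\|_\infty\le\|g_B\|_\infty\min\big(1,\pi_{\min}^{-1/2}e^{-s/M^3}\big).$$
Here $\|g_B\|_\infty\le2M$ and $\ln(1/\pi_{\min})\le|B|(\ln2+bW)\le2M^3$. Thus $\psi_B=\int_0^\infty e^{s\mathcal L_B}g_B\,ds$ satisfies
$$\mathcal L_B\psi_B=-g_B,\qquad \|\psi_B\|_\infty\le M^{O(1)}.$$
It depends only on $B$ and on the at most $M^2$ bits that determine the rates in $B$.

**Step 3: free energy decreases.** For $i\in B$, take
$$\varphi_i(x)=\zeta[\psi_B(x^i)-\psi_B(x)],$$
with $\zeta=M^{-O(1)}$ so small that $|\varphi_i|\le1$ and $c_i\varphi_i^2\le\zeta/M$. We have $\varphi_i(x^i)=-\varphi_i(x)$, and $e^\varphi-1+\varphi\le2\varphi+\varphi^2$ on $[-1,1]$. Lemma 3 therefore yields
$$b[F(X_{t+1})-F(X_t)]\le-2\lambda\zeta\sum_B\mathbb Eg_B(X_t)+\lambda\zeta n/M+nO^*(\theta^3).$$
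For large $C$, the last term is at most $\lambda\zeta n/M$.

Put $f_t=F(X_t)-E_0-\mathcal E$. Using (7), $n/M\le\mathcal E$ and $\mathbb EH\ge F$, we obtain
$$f_{t+1}\le(1-2\lambda\zeta/b)f_t.$$
Also (7) gives $f_0\le2Mn\le2M^2\mathcal E$. Hence $F(X_t)\le E_0+2\mathcal E$ for $t\ge M^C/\theta^2$.

Finally, subadditivity and (6) give $\mathrm{Ent}(X_t)/b\le\kappa\,\mathbb EH(X_t)+\mathcal E$. So $(1-\kappa)\mathbb EH(X_t)\le E_0+3\mathcal E$, and multiplying by $1-\kappa$ proves the claim. ∎

## IV. Virtual Backbones on Networks of Any Size

We now prove Theorem 1. We use $N\le(D+1)\mathrm{OPT}$ and three standard facts:

- A closed neighborhood contains at most five pairwise nonadjacent nodes [21].
- A disk of radius $R$ contains at most $(2R+1)^2$ pairwise nonadjacent nodes, by comparing areas.
- A dominating set with $c$ components can be connected by adding at most $2(c-1)$ nodes, since the two closest components are at most three hops apart [22].

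The blocks come from the shifted grids of Hochbaum and Maass [23].

### A. A Hamiltonian with one data qubit per node

Choose any MIS and call its members *heads*. Assign every other node to an adjacent head. This partitions $V$ into at most $5\,\mathrm{OPT}$ *clusters*. The heads need not belong to the backbone.

Fix an integer $L\ge2$. For $S=\{i:x_i=1\}$, call a cluster *uncovered* if $S$ fails to dominate one of its nodes. Call a component of $G[S]$ *small* if it has fewer than $L$ nodes. Define
$$H(x)=|S|+3\,\#\{\text{uncovered clusters}\}+2\,\#\{\text{small components}\}. \tag{8}$$
Counting only small components makes $H$ local. Counting uncovered clusters, rather than undominated nodes, keeps the energy of a flip bounded at any density.

**Lemma 4.** *We have $\min H\le\mathrm{OPT}+2$ and $|\omega_i|\le86$. Every $x$ decodes in polynomial time to a CDS with at most $(1+2/L)H(x)-2$ nodes.*

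*Proof.* A minimum CDS gives the first claim. Flipping $i$ affects only the clusters with heads within distance two of $i$, of which there are at most 25. It changes the number of small components by at most five. Thus $|\omega_i|\le1+75+10$.

To decode, let $u$ and $k$ be the two counts in (8), and add the heads of the $u$ uncovered clusters. The result dominates $V$ and has at most $u+k+|S|/L$ components. Connecting them gives at most $|S|+u+2(u+k+|S|/L-1)$ nodes. ∎

Given a partition of $V$, call a cluster *cut* if it contains an endpoint of an edge between different parts.

**Lemma 5.** *For any partition, $H=\sum_AH_A(x_A)+H_\partial$, where*
$$|S\cap A|\le H_A\le6|A|,\qquad 0\le H_\partial\le13\,\#\{\text{cut clusters}\}.$$
*The function $H_A$ does not depend on how $V\setminus A$ is partitioned.*

*Proof.* An uncut cluster lies in one part together with all its neighbors. Let $H_A$ collect $|S\cap A|$, the penalties of the uncut clusters in $A$, and the penalties of small components contained in the union of those clusters. These terms depend only on $A$ and $x_A$.

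Every remaining penalty belongs to a cut cluster or to a component meeting one. A cluster meets at most five components, so it accounts for at most $3+2\cdot5$. ∎

### B. Fixing the hyperparameters

*Proof of Theorem 1(a).* Set
$$\kappa=\varepsilon/20,\quad L=\lceil2/\kappa\rceil,\quad b=\ln(D+1)/\kappa,\quad \ell=3120/\kappa,\quad \mathcal E=\kappa\,\mathrm{OPT}.$$
Use Lemma 2(a) with $W=86$, so that $p=344$ and the rates lie in $[e^{-86b},1]$. We check the assumptions of Theorem 2.

*Locality.* Charge each small component to the cluster of its lowest-numbered node. The total penalty of a cluster then depends only on the $O(DL^2)$ nodes within $L$ hops of its head. Its phase can be applied with $\mathrm{poly}(D,L)$ gates and work qubits, by computing the penalty, rotating and uncomputing.

Each such support meets $O(L^2)$ others, so a greedy coloring runs all these circuits in $O(L^2)$ parallel rounds. Light cones thus have Euclidean radius $O(L^3)$, and the cycle is $\mathrm{poly}(D/\varepsilon)$-local.

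*Condition (B1).* Take a grid of squares of side $\ell$. A block is the union of the clusters whose heads lie in one square, so it has $O(D\ell^2)$ nodes. Adjacent nodes have heads at distance at most three. Hence the head of a cut cluster lies within distance three of a grid line. Under a random shift this has probability at most $12/\ell$, so some shift leaves at most $60\,\mathrm{OPT}/\ell$ cut clusters.

Decompose $H$ by Lemma 5. Applying that lemma also to $\{B,V\setminus B\}$ shows that $o_B$ can be taken to be 13 times the number of clusters cut by this bipartition. A cluster is counted for at most four blocks. Both $H_\partial$ and $\sum_Bo_B$ are therefore at most $52\cdot60\,\mathrm{OPT}/\ell=\mathcal E$.

*Condition (B2).* Since $H_B\ge|S\cap B|$,
$$\sum_Bz_B\le N\ln\Big(1+\frac1{D+1}\Big)\le\mathrm{OPT}\le b\mathcal E.$$

*Condition (B3).* Order a block cluster by cluster, with heads from left to right, and let $A$ be a prefix. A cluster cut by $\{A,V\setminus A\}$ has its head within distance three of the boundary of the square, or of the vertical segment through the head of the last cluster meeting $A$. There are $O(\ell)$ such heads. Exchanging $x_A$ between two configurations preserves the sum of their terms $H_A+H_{V\setminus A}$. Lemma 5 thus gives $w=O(\ell)$, whatever the density, and $e^{bw}=D^{O(1/\varepsilon^2)}$.

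Also $N/\mathcal E\le(D+1)/\kappa$. All assumptions therefore hold with $M=D^{O(1/\varepsilon^2)}$. Take $\theta=M^{-C}$, $\eta_0=\theta^3$ and $t_0=\lceil M^{3C}\rceil$. By Theorem 2 and Lemma 4, the expected size of the decoded CDS is at most
$$\frac{1+\kappa}{(1-\kappa)^2}\big[(1+6\kappa)\mathrm{OPT}+2\big]-2.$$
For $\kappa\le1/20$, the prefactor is at most $1+4\kappa$. The size is then at most $(1+10\kappa+24\kappa^2)\mathrm{OPT}+8\kappa\le(1+\varepsilon)\mathrm{OPT}$. ∎

### C. Backbones from an auxiliary independent-set problem

We can keep Hamiltonian (1) and still avoid Proposition 1 by changing the graph on which it acts. The construction combines depth labels for trees [24], here cut off at a constant depth, with a standard degree reduction (see, e.g., [25]).

**Lemma 6.** *For $L\ge2$ one can construct a graph $\Gamma$ of maximum degree three, with at most $54D^2L^2$ vertices placed at each node of $G$, whose edges join vertices at equal or adjacent nodes. Let $H$ be (1) on $\Gamma$ with $U=1$. Every $x$ decodes in polynomial time to a CDS of $G$ of size at most*
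$$(1+2/L)\mathrm{OPT}+H(x)-\min H.$$

*Proof.* For adjacent $v,u$ and $1\le j\le L$, the *option* $(v,u,j)$ says that $v$ has parent $u$ and level $j$. It has weight 3 if $j=L$, and weight 2 otherwise. Distinct options of the same node conflict. In addition, $(v,u,j)$ conflicts with $(u,u',j')$ when $j'\ge j$.

Given a conflict-free set of options, call nodes with no option *roots* and give them level zero. Let $R$ be their number and $S$ the set of nodes of level below $L$. Parents have lower levels, so $S$ dominates $V$ and has at most $R$ components. The total weight is $3N-|S|-2R$. Connecting $S$ thus gives a CDS of size at most $3N-2$ minus the weight.

Conversely, root a spanning tree of a minimum CDS. Declare as further roots the nodes in the least populous depth class modulo $L$, so that $R\le1+\mathrm{OPT}/L$. Give each other tree node its tree parent, and as level its distance to the nearest root above it. Attach the nodes outside the tree at level $L$. This shows that the maximum weight $w^*$ satisfies
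$$3N-2-w^*\le(1+2/L)\mathrm{OPT}. \tag{9}$$

Replace each option by two or three nonadjacent copies, according to its weight, and join copies of conflicting options. The resulting graph $\Gamma_0$ has independence number $w^*$. It has at most $3DL$ vertices per node, with degrees between 1 and $9DL$.

To form $\Gamma$, replace each vertex of degree $d$ by a path on $2d-1$ vertices, and attach its $d$ edges to the $d$ odd positions. Those positions form the only independent set of size $d$ in the path, while the $d-1$ even positions are always available. Hence $\alpha(\Gamma)=w^*+\sum(d-1)$, where $\alpha$ is the independence number.

Given $x$, delete one endpoint of each violated edge. This leaves an independent set of size at least $-H(x)$, and in particular $\min H=-\alpha(\Gamma)$. Keep the vertices of $\Gamma_0$ whose odd positions are all selected, and then the options with a kept copy. These options are conflict-free and weigh at least $w^*-(H(x)-\min H)$. Now apply (9). ∎

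*Proof of Theorem 1(b) and (c).* Take $L=\lceil4/\varepsilon\rceil$, $\kappa=0$ and $\mathcal E=\varepsilon\,\mathrm{OPT}/12$. The number $n$ of vertices of $\Gamma$ satisfies
$$n/\mathcal E\le\Lambda:=648D^2L^2(D+1)/\varepsilon.$$
Use Lemma 2(b) or 2(c) with $\Lambda\le b\le\Lambda+O(1)$. These apply because flipping a bit with $j\le3$ selected neighbors changes $H$ by $\pm(j-1)$, so $W=2$. Condition (B2) reads $n\ln2\le b\mathcal E$ and holds.

Form blocks from a grid of side $\ell=\lceil6\Lambda\rceil$. A random shift cuts each of the at most $3n/2$ edges with probability at most $2/\ell$. Some shift therefore cuts at most $\mathcal E/2$ edges, and their terms form an $H_\partial$ satisfying (B1). Blocks have at most $K=\mathrm{poly}(D/\varepsilon)$ bits, so (B3) holds with $w=4K$.

By Vizing's theorem, each phase layer takes four rounds of $ZZ$ rotations. Light cones thus have Euclidean radius $O(p)$ and size $\mathrm{poly}(p,D,L)$. All assumptions of Theorem 2 hold with $M=e^{\mathrm{poly}(D/\varepsilon)}$. With $\theta$, $\eta_0$ and $t_0$ chosen as before,
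$$\mathbb EH(X_t)-\min H\le\varepsilon\,\mathrm{OPT}/2,$$
and Lemma 6 completes the proof. ∎

## V. Conclusion and Extensions

We have shown that DCA approximates the minimum virtual backbone to any fixed accuracy on every connected unit-disk graph, while backbones containing an MIS can be twice the optimum. The hyperparameters depend only on the accuracy and the maximum degree, so they transfer between network sizes without extrapolation. The guarantee holds at every cycle after $t_0$, at a noise rate independent of $N$. By Markov's inequality applied to the excess over $\mathrm{OPT}$, the best of $k$ independent runs is within $1+2\varepsilon$ with probability at least $1-2^{-k}$.

The results are analytical, and we report no experiments or simulations. The cycle counts and noise rates that the proofs require are far beyond present hardware, and we have not included routing on a particular processor. The convergence proof uses the circuit only through Lemma 1, whose conclusions also hold for independent classical flips with the same rates. It therefore gives no evidence of quantum advantage.

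Two extensions are open. The first is to treat moderate $\chi$, where several bits flip coherently and where [1] observed its best performance. The second is to reach the $D^{O(1/\varepsilon^2)}$ cycle count with a quadratic Hamiltonian.
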